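\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of the consistency of the oblique decision tree\\ and its random forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The oblique decision tree (ODT) is the version of CART that splits nodes by arbitrary hyperplanes. Zhan, Liu and Xia showed that ODT with $t_n$ leaves is consistent for every $L^2$ regression function if the response is sub-Gaussian, $t_n\to\infty$ and $t_n=o(n/\ln^4 n)$. We prove this theorem from two short lemmas. The first bounds the training error by cutting a whole layer with one hyperplane and applying the pigeonhole principle. The second bounds the test error of the untruncated tree by one exponential moment calculation. The only quoted results are the Cram\'er--Wold theorem and the count of subsets that half-spaces cut from a finite set. The proof also allows $t_n=o(n/\ln^2 n)$, unbounded predictors and, with fewer leaves, heavy-tailed responses. One more paragraph extends it to random forests of partially grown trees.
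\end{abstract}

\section{Introduction}

A regression tree divides the predictor space recursively and predicts by the mean response in each cell. In CART \citep{breiman1984}, every division is chosen greedily to reduce the residual sum of squares, and a random forest \citep{breiman2001} averages randomized trees of this kind. When the divisions may use any linear combination of the predictors, the two methods are called the oblique decision tree (ODT) and the ODT-based random forest (ODRF).

The main theorem of \citet[Theorem 3.1]{zhan2022} says that ODT is mean-square consistent with no structural assumption on the regression function. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{A review of consistency proofs for decision trees}

General results on data-dependent partitions, such as those of \citet{nobel1996}, assume that the cells shrink, which greedy splitting does not guarantee. \citet{scornet2015} dispensed with this assumption for additive models. \citet{klusowski2024} then found a more direct method. They bound the impurity gain in each node from below by the squared excess training error in that node, divided by a squared total variation norm. They combine the nodes with positive excess error by Jensen's inequality, and solve the resulting quadratic recursion over the layers.

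The two works closest to ours apply this method to oblique splits. \citet{cattaneo2024} use an orthogonal expansion of the tree, and obtain the nodewise bound by averaging the gain against a data-dependent distribution on the splits. They prove oracle inequalities, and their Corollary 2 gives consistency in fixed dimension. \citet{zhan2022} combine the nodewise bound with approximation by sigmoidal networks. To reach the test error, they truncate the estimator, apply an inequality of \citet{bagirov2009}, bound the VC dimension of the class of trees, convert this into a covering number, and finally remove the truncation.

The nodewise method remains in use, for example in \citet{zhang2026}, and we know of no simpler route to the theorem in the literature. Sharp risk bounds and results for heavy-tailed noise were obtained by \citet{xu2026}, but for globally optimal axis-aligned trees.

\subsection{Our contributions}

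\begin{itemize}
\item We remove the nodewise analysis. A greedy layer is at least as good as cutting \emph{all of its nodes with the same hyperplane}. Some layer makes little progress, so its residual is almost orthogonal to every half-space, and this bounds the training error (Lemma \ref{lem:train}). No total variation norm, distribution on splits, separation of nodes by sign or recursion is needed.

\item We remove the truncation, the VC dimension, the covering numbers and the quoted risk inequality. The tree is bounded by the largest absolute response in a doubled sample, and this bound is unchanged when observations are exchanged between the two halves. The test error can therefore be bounded by a finite count and the inequality $\cosh z\le e^{z^2/2}$ (Lemma \ref{lem:test}).

\item We obtain the theorem under weaker assumptions (Theorem \ref{thm:odt}). The same argument gives Theorem 4.1 and Corollary 1 of \citet{zhan2022}, on forests of partially grown trees. We do not treat their separate results on pruning, fully grown forests and boosting.
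\end{itemize}

The individual devices have a history. Viewing a tree as a boosting procedure goes back to \citet{kearns1999}. The pigeonhole step is the energy increment argument familiar from \citet{frieze1999}. \citet{gopalan2022} show, in the setting of multicalibration, that a partition whose residuals are nearly uncorrelated with a class competes with linear combinations from that class. Inequality \eqref{eq:compare} below is standard for the orthogonal greedy algorithm \citep{barron2008} and also occurs in the nodewise method. \citet{zhan2022} compare one boosting iteration with a step along a single half-space; we use the same comparison for a layer of one tree. The doubled sample is due to \citet{vapnik1971}. The negative offset in Lemma \ref{lem:test} follows \citet{liang2015} and \citet{zhivotovskiy2018}; see also \citet{steinke2020}. The density argument is that of \citet{cybenko1989} and \citet{hornik1991}, applied to indicators. What we contribute is the short proof that these devices give for ODT.

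\subsection{Organization of this paper}

Section \ref{sec:prelim} fixes the notation and recalls the algorithm. Section \ref{sec:odt} contains the theorem and its complete proof. Section \ref{sec:odrf} gives the extension to forests.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Let $(X,Y)$ take values in $\R^p\times\R$, with $p$ fixed and $\E Y^2<\infty$. Write $\mu$ for the law of $X$ and $m(x)=\E(Y\mid X=x)$, so that $m\in L^2(\mu)$. The data $\D_n=\{(X_i,Y_i)\}_{i=1}^n$ are independent copies of $(X,Y)$. Put
$$
\Y=(Y_1,\ldots,Y_n)^\top,\qquad b_n=\E\max_{1\le i\le n}Y_i^2 .
$$
On $\R^n$ we use the inner product $\langle u,v\rangle_n=n^{-1}\sum_i u_iv_i$ and its norm $\|\cdot\|_n$. Inside these symbols, a function stands for its vector of values at $X_1,\ldots,X_n$.

For an estimator $f$, built from $\D_n$ and possibly from independent random seeds, the expected test and training errors are
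$$
R(f)=\E\,(Y-f(X))^2,\qquad \widehat R(f)=\E\,\|\Y-f\|_n^2 .
$$
Here $(X,Y)$ is independent of the data and the seeds, and the expectations are over everything. Thus $\widehat R(g)=R(g)$ for nonrandom $g$, and
\begin{equation}\label{eq:excess}
R(f)-R(m)=\E\int|f(x)-m(x)|^2\,d\mu(x).
\end{equation}

A half-space is a set $H=\{x:\theta^\top x\le s\}$ with $\theta\ne0$, and $\I_H$ is its indicator. We quote two classical facts.
\begin{itemize}
\item[(F1)] Half-spaces cut at most $2\sum_{k=0}^p\binom{N-1}{k}\le 2N^p$ different subsets from any $N$ points of $\R^p$ (\citealp{cover1965}; \citealp[Chapter 13]{devroye1996}).
\item[(F2)] Two finite Borel measures on $\R^p$ that agree on all half-spaces are equal \citep{cramer1936}. Indeed, they have the same one-dimensional projections, and hence the same Fourier transform.
\end{itemize}

\subsection{ODT algorithm}

To \emph{cut} a node $A\subseteq\R^p$ by $H$ is to replace it by $A\cap H$ and $A\setminus H$, either of which may be empty. A \emph{tree function with $t$ leaves} is a function that is constant on each node of a partition obtained from $\{\R^p\}$ by $t-1$ successive cuts.

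Let $\bar Y_A$ be the mean response in $A$, with $\bar Y_A=0$ if $A$ contains no data. The gain from cutting $A$ by $H$ is
$$
G_A(H)=Q(A)-Q(A\cap H)-Q(A\setminus H),\qquad Q(A)=\frac1n\sum_{i:X_i\in A}(Y_i-\bar Y_A)^2 .
$$
This is the usual impurity gain multiplied by the proportion of the data in $A$, so it has the same maximizers. It is nonnegative, and it vanishes if $A$ contains at most one observation.

Given $1\le t_n\le n$, ODT starts from the layer $\Pa_0=\{\R^p\}$. It forms $\Pa_{\ell+1}$ by visiting the nodes of $\Pa_\ell$ in turn. A node with at least two observations is cut by a half-space that maximizes $G_A$, with ties resolved by any measurable rule. Other nodes are kept. The algorithm stops as soon as there are $t_n$ nodes, possibly in the middle of a layer, and the final partition is called $\Pa_{\cL}$. Set
$$
m_{n,\ell}=\sum_{A\in\Pa_\ell}\bar Y_A\,\I_A,\qquad r_\ell=\Y-m_{n,\ell}\in\R^n,\qquad 0\le\ell\le\cL .
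$$
The ODT estimator is $m_{n,\cL}$. For $X\in[0,1]^p$, it is the estimator of \citet[Algorithm 1]{zhan2022}.

Three properties are immediate. The estimator is a tree function with $t_n$ leaves, and $|m_{n,\cL}|\le\max_i|Y_i|$. The norms $\|r_\ell\|_n$ are nonincreasing and at most $\|\Y\|_n$. Finally, since $\Pa_\ell$ has at most $2^\ell$ nodes, all layers up to
$$
K=\lfloor\log_2 t_n\rfloor
$$
are completed.

\section{Consistency of ODT}\label{sec:odt}

The idea of the proof is as follows. On the training data, ODT does almost as well as any fixed linear combination of half-space indicators. Its test error is not much larger than its training error, because there are few trees with $t_n$ leaves. Linear combinations of half-space indicators are dense in $L^2(\mu)$, so the test error must tend to $R(m)$.

\begin{theorem}[Consistency of ODT]\label{thm:odt}
Let $\E Y^2<\infty$. If $t_n\to\infty$ and $t_nb_n\ln n/n\to0$, then
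$$
\E\int|m_{n,\cL}(x)-m(x)|^2\,d\mu(x)\to0\qquad\text{as } n\to\infty .
$$
In particular, this holds if $\E e^{cY^2}<\infty$ for some $c>0$, $t_n\to\infty$ and $t_n=o(n/\ln^2n)$.
\end{theorem}

\begin{remark}
The last assertion contains Theorem 3.1 of \citet{zhan2022}, which assumes in addition that $X\in[0,1]^p$ and $t_n=o(n/\ln^4n)$. For bounded $Y$, we may take $t_n=o(n/\ln n)$. If only $\E|Y|^\kappa<\infty$ for some $\kappa>2$, then $b_n\le(n\E|Y|^\kappa)^{2/\kappa}$, and we may take $t_n=o(n^{1-2/\kappa}/\ln n)$. On a leaf without data, any value bounded by $\max_i|Y_i|$, such as the mean of its parent, would serve in place of $0$.
\end{remark}

The proof uses two lemmas. Only the first involves the splitting rule.

\begin{lemma}[Training error]\label{lem:train}
Let $t_n\ge2$. For any fixed $g=\sum_{j=1}^Jw_j\I_{H_j}$, with $V=\sum_j|w_j|$,
$$
\widehat R(m_{n,\cL})\le R(g)+2V\sqrt{\E Y^2/K}.
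$$
\end{lemma}

\begin{proof}
Fix $\ell<K$ and a half-space $H$, and put $a=\langle r_\ell,\I_H\rangle_n$. If every node of $\Pa_\ell$ is cut by $H$, the least squares fit on the new nodes has error $\|r_\ell\|_n^2-\sum_{A\in\Pa_\ell}G_A(H)$. The function $m_{n,\ell}+a\I_H$ is constant on each new node, and its error is $\|r_\ell-a\I_H\|_n^2\le\|r_\ell\|_n^2-a^2$, since $\|\I_H\|_n\le1$. Hence
\begin{equation}\label{eq:common}
\langle r_\ell,\I_H\rangle_n^2\le\sum_{A\in\Pa_\ell}G_A(H).
\end{equation}
ODT maximizes each term of this sum separately, so the sum is at most $\|r_\ell\|_n^2-\|r_{\ell+1}\|_n^2$. These $K$ differences add up to at most $\|\Y\|_n^2$. Therefore some $\ell<K$ satisfies
$$
|\langle r_\ell,\I_H\rangle_n|\le\|\Y\|_n/\sqrt K\qquad\text{for all } H .
$$
Next, $r_\ell$ sums to zero in every node of $\Pa_\ell$, so it is orthogonal to $m_{n,\ell}$ and $\langle r_\ell,\Y\rangle_n=\|r_\ell\|_n^2$. Expanding $\|\Y-g-r_\ell\|_n^2\ge0$ now gives
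\begin{equation}\label{eq:compare}
\|r_\ell\|_n^2\le\|\Y-g\|_n^2+2\langle r_\ell,g\rangle_n .
\end{equation}
Thus $\|r_{\cL}\|_n^2\le\|r_\ell\|_n^2\le\|\Y-g\|_n^2+2V\|\Y\|_n/\sqrt K$. Take expectations and use $\E\|\Y\|_n\le\sqrt{\E Y^2}$.
\end{proof}

\begin{lemma}[Test error]\label{lem:test}
Let the estimator $f$ be a tree function with $t\le n$ leaves such that $|f|\le\max_i|Y_i|$. For every $0<\varepsilon<1$,
$$
(1-\varepsilon)R(f)\le(1+\varepsilon)\widehat R(f)+\frac{4(p+4)\,t\,b_n\ln(2n+1)}{\varepsilon n}.
$$
\end{lemma}

\begin{proof}
Take a second, independent sample $\{(X_i',Y_i')\}_{i=1}^n$, and let $M$ be the largest of all $|Y_i|$ and $|Y_i'|$. For a function $h$, write $u_i=(Y_i-h(X_i))^2$, $v_i=(Y_i'-h(X_i'))^2$ and
$$
\Gamma(h)=\sum_{i=1}^n\{(v_i-u_i)-\varepsilon(u_i+v_i)\}.
$$
Then $\E\,\Gamma(f)=n\{(1-\varepsilon)R(f)-(1+\varepsilon)\widehat R(f)\}$, which is the quantity to be bounded.

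\emph{Counting.} Let $\mathcal F$ be the class of tree functions with $t$ leaves and values in $\{jM/n:j=-n,\ldots,n\}$. Rounding $f$ to the nearest such value moves it by at most $M/(2n)$. This changes each $u_i$ and $v_i$ by at most $2M^2/n$, so
\begin{equation}\label{eq:round}
\Gamma(f)\le4M^2+\max_{h\in\mathcal F}\Gamma(h).
\end{equation}
Only the restriction of $h$ to the $2n$ points $X_i,X_i'$ matters. On these points, a cut is specified by one of at most $n$ nodes and, by (F1), one of at most $2(2n)^p$ subsets. Each leaf has at most $2n+1$ possible values. So the number of restrictions is at most
$$
N=(2n+1)^{(p+2)t}.
$$
Half-spaces with rational coefficients give all the restrictions, so the maximum is measurable.

\emph{Exchanging.} Draw independent uniform signs $\sigma_i$, and exchange $(X_i,Y_i)$ with $(X_i',Y_i')$ whenever $\sigma_i=-1$. This preserves the joint law of the two samples and leaves $M$ and $\mathcal F$ unchanged. Hence $\E\max_{\mathcal F}\Gamma=\E\max_{\mathcal F}\Gamma_\sigma$, where
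$$
\Gamma_\sigma(h)=\sum_{i=1}^n\{\sigma_i(v_i-u_i)-\varepsilon(u_i+v_i)\}.
$$
Fix both samples, and let $\E_\sigma$ denote expectation over the signs. Suppose $M>0$ and set $\lambda=\varepsilon/(2M^2)$. For $h\in\mathcal F$ we have $0\le u_i,v_i\le4M^2$, and so $(v_i-u_i)^2\le4M^2(u_i+v_i)$. Since $\cosh z\le e^{z^2/2}$,
$$
\E_\sigma e^{\lambda\Gamma_\sigma(h)}=\prod_{i=1}^n\cosh\big(\lambda(v_i-u_i)\big)\,e^{-\lambda\varepsilon(u_i+v_i)}\le1 .
$$
Apply Jensen's inequality, and bound the maximum by the sum over the restrictions:
$$
\E_\sigma\max_{\mathcal F}\Gamma_\sigma\le\frac1\lambda\ln\E_\sigma\max_{\mathcal F}e^{\lambda\Gamma_\sigma}\le\frac{2M^2\ln N}{\varepsilon}.
$$
The resulting bound is trivially true for $M=0$ as well. By \eqref{eq:round}, $\E\,\Gamma(f)\le(4+2\varepsilon^{-1}\ln N)\,\E M^2$. The lemma follows because $\E M^2\le2b_n$ and $\varepsilon^{-1}t\ln(2n+1)\ge1$.
\end{proof}

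\noindent\textbf{Proof of Theorem \ref{thm:odt}.}
Let $\mathcal G$ be the set of finite linear combinations of half-space indicators.

\medskip
\textbf{Part I:} If $\phi\in L^2(\mu)$ is orthogonal to $\mathcal G$, the finite measures $\phi^+d\mu$ and $\phi^-d\mu$ agree on all half-spaces. By (F2), $\phi=0$ almost everywhere. So $\mathcal G$ is dense in $L^2(\mu)$, and \eqref{eq:excess} gives $\inf_{g\in\mathcal G}R(g)=R(m)$.

\medskip
\textbf{Part II:} Fix $g\in\mathcal G$ and $0<\varepsilon<1$. Since $K\to\infty$ and $t_nb_n\ln n/n\to0$, Lemmas \ref{lem:train} and \ref{lem:test} give
$$
\limsup_{n\to\infty}R(m_{n,\cL})\le\frac{1+\varepsilon}{1-\varepsilon}\,R(g).
$$
Let $\varepsilon\to0$ and take the infimum over $g$. Then $\limsup_nR(m_{n,\cL})\le R(m)$, which by \eqref{eq:excess} is the first assertion.

\medskip
\textbf{Part III:} If $\E e^{cY^2}<\infty$, Jensen's inequality gives $e^{cb_n}\le\E\max_ie^{cY_i^2}\le n\,\E e^{cY^2}$. So $b_n=O(\ln n)$, and the second assertion follows from the first. \hfill$\Box$

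\begin{remark}
The nodewise method gives an excess training error of order $1/K$, while the pigeonhole step gives $1/\sqrt K$. The difference matters for rates of convergence, such as those of \citet{cattaneo2024}. It has no effect on the consistency theorem, where $g$ is fixed before $K\to\infty$.
\end{remark}

\section{Consistency of ODRF}\label{sec:odrf}

For a nonempty $C\subseteq\{1,\ldots,p\}$, let $x_C$ be the corresponding subvector of $x$, and let $\mathcal H_C$ be the set of half-spaces that depend on $x_C$ only. A \emph{random ODT} is grown on a random subsample of size $a_n$, drawn without replacement, where $t_n\le a_n\le n$. Before each cut, a nonempty set $\mathcal S$ of coordinates is drawn from a fixed law, independently of the data and of all earlier draws. The gain is then maximized over $\mathcal H_{\mathcal S}$. The forest $m_{ODRF,B,n}$ is the average of $B$ such trees, where $B$ may depend on $n$.

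\begin{theorem}[Consistency of ODRF with partially grown trees]\label{thm:odrf}
Let $\E Y^2<\infty$. Suppose that $m(x)=\sum_{C\in\mathcal C}m_C(x_C)$, where $\Prob(\mathcal S=C)>0$ and $\E\,m_C^2(X_C)<\infty$ for each $C\in\mathcal C$. If $t_n\to\infty$ and $t_nb_{a_n}\ln a_n/a_n\to0$, then
$$
\E\int|m_{ODRF,B,n}(x)-m(x)|^2\,d\mu(x)\to0\qquad\text{as } n\to\infty .
$$
\end{theorem}

\begin{proof}
By convexity it suffices to treat one random tree $f$. Its subsample is an i.i.d.\ sample of size $a_n$, and all empirical quantities below refer to this subsample. Let $\pi=\min_{C\in\mathcal C}\Prob(\mathcal S=C)$, and fix $\ell<K$, $C\in\mathcal C$ and $H\in\mathcal H_C$. Condition on the subsample and on the construction up to $\Pa_\ell$. A node $A$ that is to be cut draws $\mathcal S=C$ with probability at least $\pi$, and then gains at least $G_A(H)$. Its gain is never negative, and the nodes that are kept have $G_A(H)=0$. Since \eqref{eq:common} holds for any partition,
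$$
\pi\,\E\langle r_\ell,\I_H\rangle_{a_n}^2\le\E\|r_\ell\|_{a_n}^2-\E\|r_{\ell+1}\|_{a_n}^2 .
$$
For some $\ell<K$, not depending on $H$, the right side is at most $\E Y^2/K$. Inequality \eqref{eq:compare} also holds for any partition. Taking expectations in it gives
$$
\widehat R(f)\le R(g)+2V\sqrt{\E Y^2/(\pi K)}
$$
for every finite sum $g=\sum_jw_j\I_{H_j}$ with $H_j\in\bigcup_{C\in\mathcal C}\mathcal H_C$, where $V=\sum_j|w_j|$. Part I above, applied to the law of each $X_C$, shows that such sums approximate $m$ in $L^2(\mu)$. Lemma \ref{lem:test} applies to $f$ with $a_n$ in place of $n$, and we conclude as in Part II.
\end{proof}

For sub-Gaussian $Y$, the last condition of the theorem holds when $t_n=o(a_n/\ln^2a_n)$. In the first feature bagging scheme of \citet{zhan2022}, all $p$ coordinates are drawn with probability $1/p$. We may then take $\mathcal C=\{\{1,\ldots,p\}\}$, which places no restriction on $m$ and yields their Theorem 4.1. If $\mathcal S$ is uniform on the sets of a fixed size $q$, we obtain their Corollary 1, with square integrable components in place of continuous ones.

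\end{document}
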